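# Strong secrecy from a single swap: a short proof of the Bloch–Laneman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloch and Laneman determined the secrecy-capacity region of an arbitrary broadcast channel with confidential messages and a cost constraint. We give a short, self-contained proof. Secrecy comes from one observation: forcing a random bin to contain a given codeword changes only one of its members. This bounds the variational secrecy metric directly, without channel resolvability, smoothing, a variance computation or an auxiliary divergence. We also correct one case of the original statement.

## 1. The theorem

Logarithms are to base 2, $[M]=\{1,\dots,M\}$, and $x_+=\max\{x,0\}$.

For each blocklength $n$ we are given an arbitrary channel from $\mathcal X^n$ to $\mathcal Y^n\times\mathcal Z^n$ and a nonempty set $F_n=\{x:c_n(x)\le nP\}$ of permitted inputs. The letters $X,Y,Z$ denote whole blocks, and we usually suppress $n$. As in [1], alphabets are arbitrary and distributions have mass functions or densities, all written $p$.

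**Codes.** A code has three independent uniform messages: a common message $W_0\in[M_0]$, a confidential message $W_1\in[M_1]$ and an auxiliary message $W'\in[K]$. The encoder maps these and its local randomness to an input in $F_n$. Bob estimates all three messages from $Y$, and Eve estimates $W_0$ from $Z$. Let $P_e$ be the probability that some estimate is wrong.

**Secrecy.** For $W$ uniform on $[M]$ and any observation $S$, let $\delta(W;S)$ be the total variation distance between $P_{WS}$ and $P_WP_S$. Integrating the negative or the positive part of their difference gives

$$
\delta(W;S)=\mathbb E\,\frac1M\sum_{m=1}^M\bigl(1-Mp(m|S)\bigr)_+
=\mathbb E\Bigl(1-\frac1{Mp(W|S)}\Bigr)_+ . \tag{1}
$$

For a code, put $\delta=\delta(W_1;Z)$ and $\Lambda=M_1p(W_1|Z)$. The six metrics of [1] are

$$
\begin{aligned}
\mathbb S_1&=\mathbb E\log\Lambda=I(W_1;Z), &\mathbb S_2&=2\delta, &\mathbb S_3&=\Pr[\log\Lambda>\epsilon],\\
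\mathbb S_4&=\mathbb S_1/n, &\mathbb S_5&=\mathbb S_2/n, &\mathbb S_6&=\Pr[\log\Lambda>n\epsilon].
\end{aligned}
$$

A pair $(R_0,R_1)$ is *achievable for* $\mathbb S_i$ if there are codes with $M_j=\lceil2^{nR_j}\rceil$, $K\ge2$, $P_e\to0$ and $\mathbb S_i\to0$. For $i=3,6$ the last limit must hold for every $\epsilon>0$. The trivial pair $(0,0)$ counts as achievable. Let $\mathcal R^{(i)}$ be the closure of the set of achievable pairs.

**The formula.** Call a sequence of triples $(U,V,X)$, one for each $n$, *admissible* if $U\to V\to X\to(Y,Z)$ is a Markov chain and $X\in F_n$ almost surely. Put

$$
L_1=\frac{p(Y|U)}{p(Y)},\qquad L_2=\frac{p(Z|U)}{p(Z)},\qquad
L_3=\frac{p(Y|V)}{p(Y|U)},\qquad L_4=\frac{p(Z|V)}{p(Z|U)}.
$$

The corresponding spectral information rates are

$$
I_j=\sup\{r:\Pr[L_j<2^{nr}]\to0\}\quad(j=1,2,3),\qquad
J=\inf\{r:\Pr[L_4>2^{nr}]\to0\}.
$$

Let $\mathcal R^*$ be the set of pairs $(R_0,R_1)\in\mathbb R_+^2$ such that, for some admissible sequence,

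$$
R_0\le\min\{I_1,I_2\},\qquad R_1\le I_3-J. \tag{2}
$$

Here $J<\infty$ is understood.

> **Theorem** ([1, Theorem 2]). $\mathcal R^{(i)}=\mathcal R^*$ for $i=2,3,4,6$.

The statement in [1] also lists $i=5$, but that case is false. Every code has $\mathbb S_5\le2/n$, so this metric imposes no secrecy. On the channel $Y=Z=X\in\{0,1\}^n$, the pair $(0,\frac12)$ is therefore achievable for $\mathbb S_5$. However, $L_3=L_4$ forces $R_1=0$ in (2). Section 7 gives the correct region for $\mathbb S_5$.

## 2. Previous proofs and what is new

Csiszár and Körner [2] treated discrete memoryless channels, and Hayashi [3] treated general channels without a common message. Bloch and Laneman [1] proved the theorem by adapting the resolvability argument of Han and Verdú [4].

The difficult step is to obtain $\delta\to0$ when all we know about Eve's channel is that a tail probability of $L_4$ vanishes. The simplest tools I know for this step are the following. Each can be combined with superposition coding to shorten the proof in [1].

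* **Truncated soft covering** (Hayashi [3], Cuff [5]). One introduces a target output law and splits every channel density into light and heavy parts. The light part is controlled by its variance and the heavy part by its mass. A triangle inequality then converts approximation of the target into secrecy.
* **Privacy amplification** (Renes and Renner [6]; Yang, Schaefer and Poor [7]). One smooths the joint distribution, computes a collision probability, passes from $\ell_2$ to $\ell_1$ and undoes the smoothing. The recent sharp analyses [8, 9] also combine smoothing or truncation with a collision bound.
* **Jensen's inequality for fidelity** (Yassaee [10], following [11]). This avoids truncation. One bounds the fidelity to an ideal law, converts it to total variation and then replaces the ideal law by the product of the actual marginals.
* **Poisson matching** (Li and Anantharam [12]). Soft covering is derived from a matching lemma for Poisson processes and a sampling estimate.

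There are also bounds without smoothing in terms of relative entropy or Rényi entropy [13, 14]. These need moment information, which a general channel does not supply.

**What is new** is the proof of Lemma 1 and the resulting proof of the theorem. The secrecy step becomes the single display (3), about a random subset of a finite set. It works on the expression (1) for $\delta$ itself, so no distribution is modified or approximated and no other distance is converted back. The only other ingredient of achievability is a pair of first-moment bounds, Lemma 2. The proof uses no result from [1] and no outside coding theorem. It also shows that $\mathcal R^*$ is closed, which [1] leaves implicit.

**What is borrowed.** Partitioning a reliable code to make it secret is a known design; see [7] and, with a common message, [15]. The swap is a size-bias coupling, familiar from Stein's method [16]. Lemma 2(a) is Shannon's bound [17], and Lemma 2(b) is a standard change of measure. The converse uses the auxiliary variables of [1] and the idea of Verdú and Han [18]. I claim no numerical improvement over known hashing bounds.

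## 3. The swap

The following lemma says that an index that is hard to guess can be relabelled so that part of it is secret.

**Lemma 1.** *Let $T$ be uniform on $[MK]$ and let $S$ be any observation. There is a bijection $[MK]\to[M]\times[K]$ such that the first coordinate $W$ of the image of $T$ satisfies*

$$
\delta(W;S)^2\le\mathbb E\min\{1,\,Mp(T|S)\}.
$$

*Proof.* Fix a probability vector $\pi$ on $[MK]$. Let $B$ be a uniformly random $K$-subset of $[MK]$, and put

$$
g(B)=(1-M\pi(B))_+\in[0,1].
$$

For a point $t$, let $B^t=B$ if $t\in B$. Otherwise obtain $B^t$ by swapping a uniformly chosen member of $B$ for $t$. By symmetry, $B^t$ is uniform among the $K$-subsets containing $t$. Since $\Pr[t\in B]=1/M$,

$$
\mathbb E\bigl[g(B)\,M\mathbf 1\{t\in B\}\bigr]=\mathbb E\,g(B^t).
$$

The swap raises $\pi(B)$ by at most $\pi(t)$, so it lowers $g$ by at most $\min\{1,M\pi(t)\}$. Hence

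$$
\begin{aligned}
\mathbb E\,g(B)^2&=\mathbb E\bigl[g(B)(1-M\pi(B))\bigr]\\
&=\sum_t\pi(t)\,\mathbb E\bigl[g(B)-g(B^t)\bigr]
\le\sum_t\pi(t)\min\{1,M\pi(t)\}.
\end{aligned}\tag{3}
$$

Now take $\pi=p(\cdot|S)$ and write $g_S$ for $g$. A bijection divides $[MK]$ into bins $B_1,\dots,B_M$ according to the first coordinate. By (1),

$$
\delta(W;S)^2=\Bigl(\mathbb E\frac1M\sum_mg_S(B_m)\Bigr)^2\le\mathbb E\frac1M\sum_mg_S(B_m)^2 .
$$

Average over all bijections. Each $B_m$ is then a uniform $K$-subset, so by (3) the average of the right side is at most $\mathbb E\min\{1,Mp(T|S)\}$. Some bijection does at least as well as the average. ∎

## 4. Achievability

If $Y$ has density $p$ and $q$ is any probability density, then

$$
\mathbb E\,\frac{q(Y)}{p(Y)}=\int_{p>0}q\le1. \tag{4}
$$

In particular, $\mathbb E[1/\Lambda]\le1$ and $\mathbb E[1/L_j]\le1$. By Markov's inequality, the rates $I_j$ and $J$ are therefore nonnegative.

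**Lemma 2.** *Given a pair $(V,Y)$, let $L=p(Y|V)/p(Y)$. Draw a codebook $C=(V_1,\dots,V_N)$ i.i.d. from $P_V$ and an independent uniform index $T\in[N]$. Send $V_T$ through the channel $p(y|v)$ to obtain $Y$. Then, for all $a,M>0$:*

*(a) The maximum-likelihood estimate of $T$ is wrong with probability at most $\Pr[L<aN]+1/a$.*

*(b) $\mathbb E\min\{1,Mp(T|Y,C)\}\le\Pr[L>N/(aM)]+1/a$.*

*Proof.* Put $\ell_t=p(Y|V_t)/p(Y)$, so that $\ell_T$ is distributed as $L$.

(a) Given $T$, each unsent word is independent of $Y$. So (4) gives $\mathbb E\sum_{t\ne T}\ell_t\le N$. An error with $\ell_T\ge aN$ requires this sum to be at least $aN$, which has probability at most $1/a$.

(b) Given $C$, the output has density $q_C=\frac1N\sum_tp(\cdot|V_t)$. So $\xi=p(Y)/q_C(Y)$ has mean at most 1, by (4). Bayes' rule gives $p(T|Y,C)=\ell_T\xi/N$. Therefore

$$
\min\{1,Mp(T|Y,C)\}\le\mathbf 1\{\ell_T>N/(aM)\}+\xi/a .
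$$

Take expectations. ∎

**Proposition 3.** *Fix $n$, an admissible $(U,V,X)$, positive integers $M_0,M_1,K$, and $a>0$. There is a code with*

$$
\begin{aligned}
P_e+\delta^2\le{}&\Pr[L_1<aM_0]+\Pr[L_2<aM_0]\\
&+\Pr[L_3<aM_1K]+\Pr[L_4>K/a]+4/a .
\end{aligned}\tag{5}
$$

*The first two terms may be omitted if $M_0=1$, and the next two if $M_1=K=1$.*

*Proof.* Let $N=M_1K$. Draw $U_1,\dots,U_{M_0}$ i.i.d. from $P_U$. Independently for each $k$, draw $V_{k1},\dots,V_{kN}$ i.i.d. from $P_{V|U=U_k}$. Call the whole codebook $C$.

To send a uniform pair $(W_0,T)\in[M_0]\times[N]$, draw the input from $P_{X|V=V_{W_0T}}$. Each receiver estimates $W_0$ by maximizing $p(Y|U_k)$ or $p(Z|U_k)$ over $k$. Bob, having found $\hat k$, estimates $T$ by maximizing $p(Y|V_{\hat kt})$ over $t$. In bounding the probability of some error, we may analyse this last step with $W_0$ in place of $\hat k$.

Given $(U_k)_k$ and $W_0$, the sent word has law $P_{V|U=U_{W_0}}$. So Lemma 2(a) applies to the codebook $(U_k)_k$ and the channels $U\to Y$ and $U\to Z$. It bounds the two error probabilities for $W_0$ by $\Pr[L_j<aM_0]+1/a$, for $j=1,2$.

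Given $W_0$ and $U_{W_0}=u$, Lemma 2 applies to the codebook $(V_{W_0t})_t$ with input law $P_{V|U=u}$. The rest of $C$ does not affect the posterior of $T$. After averaging over $u$, part (a) bounds Bob's error probability for $T$ by $\Pr[L_3<aN]+1/a$. Part (b), applied to Eve's channel, gives

$$
\mathbb E\min\{1,M_1p(T|Z,W_0,C)\}\le\Pr[L_4>K/a]+1/a .
$$

Almost surely, every law $P_{X|V=V_{kt}}$ is concentrated on $F_n$. Adding the four bounds, we can fix a codebook with this property for which

$$
P_e+\mathbb E\min\{1,M_1p(T|Z,W_0)\} \tag{6}
$$

is at most the right side of (5). As local randomness, give the encoder one independent $F_n$-valued sample from each of these finitely many laws.

Apply Lemma 1 with $S=(Z,W_0)$ to relabel $T$ as $(W_1,W')$. The relabelling is a bijection, so the three messages are independent and uniform, and $P_e$ is unchanged. Marginalizing cannot increase total variation, so $\delta\le\delta(W_1;(Z,W_0))$. This proves (5).

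If $M_0=1$, there is no common message to decode. If $N=1$, there is no $T$ to decode and $\delta=0$. In these cases we leave the corresponding terms out of the sum. ∎

**Proof that $\mathcal R^*\subseteq\mathcal R^{(2)}$.** Let $(R_0,R_1)$ satisfy (2), and fix $\gamma>0$. Set

$$
r_j=(R_j-4\gamma)_+,\qquad M_j=\lceil2^{nr_j}\rceil,\qquad K=\lceil2^{n(J+2\gamma)}\rceil,\qquad a=2^{n\gamma}.
$$

If $r_0,r_1>0$, the thresholds $aM_0$, $aM_1K$ and $K/a$ have respective exponential rates

$$
R_0-3\gamma<\min\{I_1,I_2\},\qquad R_1+J-\gamma<I_3,\qquad J+\gamma>J .
$$

By the definitions of $I_j$ and $J$, every term on the right of (5) tends to zero.

If $r_0=0$, omit the first two terms. If $r_1=0<r_0$, apply Proposition 3 with $M_1=K=1$ and $2M_0$ common messages, and call the extra bit $W'$. In every case $(r_0,r_1)$ is achievable for $\mathbb S_2$. Let $\gamma\to0$. ∎

## 5. Converse

If $\hat A$ is a function of $S$ that estimates a discrete variable $A$, then

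$$
\Pr[p(A|S)<1/n]\le\Pr[\hat A\ne A]+1/n. \tag{7}
$$

Indeed, given $S$, the event $\{A=\hat A,\ p(\hat A|S)<1/n\}$ has probability at most $1/n$.

**Proof that $\mathcal R^{(6)}\subseteq\mathcal R^*$.** The origin lies in $\mathcal R^*$, as constant $U,V,X$ show. Let $(R_0,R_1)$ be any other point of $\mathcal R^{(6)}$, and take nonzero achievable pairs converging to it.

Choose $n_1<n_2<\cdots$ so that the codes for the $k$th pair satisfy $P_e\le1/k$ and $\Pr[\log\Lambda>n/k]\le1/k$ for all $n\ge n_k$. Use those codes for $n_k\le n<n_{k+1}$. This gives one sequence of codes with $\frac1n\log M_j\to R_j$, $P_e\to0$ and $\mathbb S_6\to0$.

Take $U=W_0$ and $V=(W_0,W_1)$, and let $X$ be the input of the code. This sequence is admissible, and Bayes' rule gives

$$
\begin{aligned}
L_1&=M_0\,p(W_0|Y), & L_3&=M_1\,p(W_1|Y,W_0),\\
L_2&=M_0\,p(W_0|Z), & L_4&=M_1\,p(W_1|Z,W_0)\le\Lambda/p(W_0|Z).
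\end{aligned}
$$

By (7), with probability tending to one the posteriors in $L_1,L_2,L_3$ are all at least $1/n$. On that event,

$$
L_1,L_2\ge M_0/n,\qquad L_3\ge M_1/n,\qquad L_4\le n\Lambda .
$$

Hence $I_1,I_2\ge R_0$ and $I_3\ge R_1$. Since $\mathbb S_6\to0$, also $J=0$. So (2) holds. ∎

## 6. The remaining metrics

We have shown $\mathcal R^{(6)}\subseteq\mathcal R^*\subseteq\mathcal R^{(2)}$. It remains to place $\mathcal R^{(3)}$ and $\mathcal R^{(4)}$ between $\mathcal R^{(2)}$ and $\mathcal R^{(6)}$.

By (1), $\delta=\mathbb E(1-1/\Lambda)_+$. Markov's inequality gives

$$
\mathbb S_6\le\mathbb S_3\le\delta/(1-2^{-\epsilon}),
$$

so $\mathcal R^{(2)}\subseteq\mathcal R^{(3)}\subseteq\mathcal R^{(6)}$.

For $1\le x\le M_1$, we have $\ln x=(1-\frac1x)\ln x+\frac{\ln x}x\le(1-\frac1x)(\ln M_1+1)$. Since $\Lambda\le M_1$, it follows that

$$
\mathbb S_1\le\delta\log(eM_1). \tag{8}
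$$

Thus $\mathcal R^{(2)}\subseteq\mathcal R^{(4)}$.

Finally, by (4) and concavity,

$$
n\epsilon\,\mathbb S_6\le\mathbb E\log(1+\Lambda)=\mathbb S_1+\mathbb E\log(1+1/\Lambda)\le\mathbb S_1+1 .
$$

Thus $\mathcal R^{(4)}\subseteq\mathcal R^{(6)}$, and the theorem is proved. ∎

## 7. Complements

These remarks are not needed for the theorem.

**The region for $\mathbb S_5$.** It is given by (2) with $J$ deleted. For achievability, take $K=2$ and leave the secrecy term out of (6). For the converse, ignore $\Lambda$ and $L_4$ in Section 5.

**The theorem does not extend to $\mathbb S_1$.** Let $Y=X\in\{0,1\}^n$. Let Eve see $X$ with probability $n^{-1/2}$ and an erasure symbol otherwise. Taking $U$ constant and $V=X$ uniform shows that $(0,1)\in\mathcal R^*$. But by Fano's inequality, every reliable sequence of codes with $R_1>0$ has $\mathbb S_1=n^{-1/2}I(W_1;X)\to\infty$.

**Memoryless channels.** The same proof gives the $\mathbb S_1$ achievability in [1, Theorem 3]. Suppose the channel is memoryless and the cost is additive. Take i.i.d. copies of a single-letter triple with $\mathbb Ec(X)<P$, such that $c(X)$ and $\log L_4$ have finite moment generating functions near zero.

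With the parameters of Section 4, Chernoff's bound makes every term on the right of (5) exponentially small. For the lower tails it suffices that $\mathbb E[1/L_j]\le1$. The probability of an input outside $F_n$ is also exponentially small.

Add that probability to (6) before choosing the codebook, and replace forbidden inputs by a fixed permitted one. This changes $P_e$ and $\delta$ by at most twice that probability. By (8), $\mathbb S_1\to0$ exponentially.

If $\mathbb Ec(X)=P$, first fill an arbitrarily small fraction of the block with a letter of cost below $P$. If there is no such letter, then $c(X)=P$ almost surely and the constraint is never violated.
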